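\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Tail equivalence for commuting maps]{The tail equivalence relations of commuting Borel maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15; Secondary 05D10}
\keywords{Hypersmooth equivalence relation; commuting maps; higher-rank graph}

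\begin{abstract}
The equivalence relation generated by one Borel map is hypersmooth. We show that the relation generated by two commuting Borel maps need not be, which answers a well-known question. More generally, for every $k\ge2$ we give $k$ commuting continuous maps whose equivalence relation is not Borel reducible to any relation generated by $k-1$ commuting Borel maps. The maps are shifts on infinite paths in an uncountable finitely aligned $k$-graph.
\end{abstract}

\maketitle

\section{Introduction}

Two points $x,y$ are tail equivalent for a map $f$ if $f^m(x)=f^n(y)$ for some $m$ and $n$. Dougherty, Jackson and Kechris proved in 1994 that for every Borel map this relation is \emph{hypersmooth}: it is an increasing union of equivalence relations whose classes can be labelled by real numbers in a Borel way \cite{DJK}. The basic example is the shift on the infinite paths of a directed graph. The infinite paths of a $k$-graph \cite{KP} carry $k$ commuting shifts, and tail equivalence is defined in the same way for any commuting family.

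Whether the theorem of \cite{DJK} extends to countable commuting families of Borel maps is a well-known problem (see \cite{SWY}). The partial results known to us are all positive. Gao and Jackson proved the extension for commuting bijections \cite{GJ}, and a second proof, based on Borel asymptotic dimension, was given in \cite{CJMST}. Shinko, Weilacher and Yu then proved it for commuting bounded-to-one maps \cite{SWY}.

Here we show that the answer is negative, already for two commuting continuous maps with compact fibres (Theorem~\ref{thm:two}). We also show that each additional map increases the complexity. There is a universal relation $T_k$ among those generated by $k$ commuting Borel maps, and
\[
T_1<_B T_2<_B T_3<_B\cdots
\]
in the order of Borel reducibility (Corollary~\ref{cor:hierarchy}). Our maps have uncountable fibres. We do \emph{not} decide whether commuting countable-to-one maps always generate a hyperfinite relation.

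Our method has a parallel in the work of Raeburn, Sims and Yeend on finitely aligned $k$-graphs \cite{RSY}. In such a graph a vertex may receive infinitely many paths of a given degree, and the filtration by degree is then too coarse to be useful. They work instead with finite sets of paths which are closed under minimal common extension and exchange of initial segments \cite[Lemma~3.2]{RSY}, and they pass between these sets and the path space by means of finite exhaustive sets. In our setting the filtration by degree consists of smooth relations and shows no obstruction. We build families of partial paths which are finite at each height and closed under exchange. Ramsey theory makes a supposed witness to hypersmoothness continuous, a finite exhaustive set turns it into a $2$-colouring of a finite graph, and our families are designed so that this graph has an odd cycle.

Several ingredients have a history. Kechris, Solecki and Todorcevic used the Galvin--Prikry theorem to show that the shift on increasing sequences has no finite Borel colouring \cite{KST}. The fact that definable functions become continuous on the infinite subsets of a suitable set is standard (compare \cite{PV}). For $k=2$ our finite graphs are products of the shift graphs of Erd\H os and Hajnal \cite{EH}, and odd cycles in finite approximations are a known obstruction to continuous $2$-colourings \cite{Lec}. The way our cycles double back is suggested by Bing's pseudo-circle \cite{Bing}.

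\smallskip

Section~\ref{sec:maps} introduces the examples and records the results we quote. In Section~\ref{sec:closed} we construct the closed families and their odd cycles. The two main theorems are proved in Section~\ref{sec:theorems}. An appendix describes the construction for $k=2$ and explains why it has no analogue for a single map.

\section{Commuting maps and $k$-graphs}\label{sec:maps}

We take $0\in\NN$, denote the generators of $\NN^k$ by $e_1,\dots,e_k$, and put $\one:=(1,\dots,1)$. The \emph{level} of $p\in\ZZ^k$ is the integer $|p|:=p_1+\dots+p_k$. ``Increasing'' always means strictly increasing.

Let $E$ and $E'$ be Borel equivalence relations on standard Borel spaces $Y$ and $Y'$. A \emph{Borel reduction} of $E$ to $E'$ is a Borel map $\psi:Y\to Y'$ such that $x\mathrel Ey$ if and only if $\psi(x)\mathrel{E'}\psi(y)$. We write $E\le_BE'$ if there is one, and $E<_BE'$ if in addition $E'\not\le_BE$. The relation $E$ is \emph{smooth} if it is Borel reducible to equality on $2^\NN$, and \emph{hypersmooth} if it is the union of an increasing sequence of smooth equivalence relations. The pullback of a hypersmooth relation by a Borel map is hypersmooth.

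A \emph{cocycle} from $E$ to an abelian group $A$ is a map $c:E\to A$ with $c(x,y)+c(y,z)=c(x,z)$. Its \emph{kernel} $c^{-1}(0)$ is an equivalence relation on $Y$. We write $\rank A:=\dim_\QQ(A\otimes\QQ)$.

\begin{dfn}
Let $f=(f_1,\dots,f_k)$ be commuting Borel maps of a standard Borel space $Y$ to itself, and put $f^n:=f_1^{n_1}\cdots f_k^{n_k}$ for $n\in\NN^k$. The \emph{tail equivalence relation} of $f$ is
\[
E_f:=\{(x,y): f^m(x)=f^n(y)\text{ for some }m,n\in\NN^k\}.
\]
\end{dfn}

Since the maps commute,
\begin{equation}\label{eq:trans}
f^m(x)=f^n(y)\text{ and }f^{m'}(y)=f^{n'}(z)\quad\text{imply}\quad f^{m+m'}(x)=f^{n+n'}(z).
\end{equation}
So $E_f$ is the equivalence relation generated by the $f_i$, and it is Borel.

\begin{example}\label{ex:kgraph}
For $n\in\NN^k$ let $D_n:=\NN^k\setminus(n+\NN^k)$, and call a function $D_n\to2^\NN$ a path of degree $n$. The identity $D_{m+n}=D_m\sqcup(m+D_n)$ defines a composition of paths with unique factorisation. Since $D_{m\vee n}=D_m\cup D_n$, two paths have at most one minimal common extension. Apart from being uncountable, this is a finitely aligned $k$-graph with one vertex in the sense of \cite{RSY}. Its infinite paths are the functions $x:\NN^k\to2^\NN$, and its shifts $\sigma_i=\sigma^{e_i}$ are given by
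\[
(\sigma^nx)(p):=x(p+n).
\]
Let $T_k$ be the tail equivalence relation of these shifts.

Given $k$ commuting Borel maps $f$ on $Y$ and a Borel injection $\iota:Y\to2^\NN$, the map $y\mapsto(\iota(f^p(y)))_{p\in\NN^k}$ is injective and equivariant. Hence $E_f\le_BT_k$. Adjoining the identity map to the shifts shows that $T_k\le_BT_{k+1}$.
\end{example}

We work with a shift-invariant set of these paths, whose values lie in a copy of $\NN$. For $p,q\in\ZZ^k$, write $p\prec q$ if $|p|<|q|$, or if $|p|=|q|$, $p\ne q$ and the first nonzero coordinate of $q-p$ is positive. This is a translation-invariant total order.

\begin{dfn}
Let $X_k$ be the space of increasing functions $x:(\NN^k,\prec)\to\NN$, with the topology of pointwise convergence. Let $R_k$ be the tail equivalence relation of the shifts $\sigma_1,\dots,\sigma_k$ on $X_k$.
\end{dfn}

\begin{lemma}\label{lem:basic}
\begin{itemize}
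\item[(i)] The $\sigma_i$ are commuting continuous maps of $X_k$ to itself with compact fibres.
\item[(ii)] There is a Borel cocycle $d:R_k\to\ZZ^k$ such that $d(x,y)=m-n$ whenever $\sigma^mx=\sigma^ny$.
\item[(iii)] Let $x,y\in X_k$ and $v\in\ZZ^k$. If $y(p)=x(p+v)$ whenever all coordinates of $p$ are sufficiently large, then $x\mathrel{R_k}y$ and $d(x,y)=v$.
\end{itemize}
\end{lemma}

\begin{proof}
The shifts preserve $X_k$ because $\prec$ is translation invariant, and they are continuous and commute. If $\sigma_ix=y$, then $x(p)<x(p+e_i)=y(p)$ for all $p$. So $\sigma_i^{-1}(y)$ is a closed subset of a product of finite sets. This gives (i).

For (ii), suppose that $\sigma^mx=\sigma^ny$ and $\sigma^{m'}x=\sigma^{n'}y$. Then $x(m+n')=y(n+n')=x(m'+n)$. Since $x$ is injective, $m-n=m'-n'$. Thus $d$ is well defined. It is Borel, and it is a cocycle by \eqref{eq:trans}.

In (iii) we have $\sigma^{n+v}x=\sigma^ny$ when all coordinates of $n$ are large.
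\end{proof}

We quote three theorems. Let $\Cc$ denote the $\sigma$-algebra generated by the analytic sets, and note that Borel preimages of sets in $\Cc$ are in $\Cc$. Write $[M]^\infty$ for the space of infinite subsets of $M\subset\NN$, with the topology inherited from $2^\NN$. If $s$ is finite and $B$ is an infinite set lying above $s$, put $[s,B]:=\{s\cup C:C\in[B]^\infty\}$.

\begin{theorem}\label{thm:quoted}
\begin{itemize}
\item[(i)] The tail equivalence relation of a single Borel map is hypersmooth \cite[Theorem~8.1]{DJK}.
\item[(ii)] (Jankov, von Neumann.) If $\pi:Y\to Y'$ is a Borel map of standard Borel spaces, there is a $\Cc$-measurable $\tau:\pi(Y)\to Y$ with $\pi\circ\tau=\operatorname{id}$ \cite[Theorem~18.1]{K}.
\item[(iii)] (Galvin and Prikry, Silver, Ellentuck.) Let $P\subset[\NN]^\infty$ belong to $\Cc$. For every $[s,B]$ there is an infinite $B'\subset B$ such that $[s,B']$ is contained in $P$ or disjoint from $P$ \cite[Theorems~19.14 and~29.8]{K}.
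\end{itemize}
\end{theorem}

We use (iii) only through the following standard consequence.

\begin{lemma}\label{lem:cts}
Let $M\subset\NN$ be infinite. Given countably many $\Cc$-measurable functions from $[M]^\infty$ to countable discrete spaces, there is an infinite $M'\subset M$ such that all their restrictions to $[M']^\infty$ are continuous.
\end{lemma}

\begin{proof}
List the fibres of all the functions as $P_0,P_1,\dots$, and put $B_0:=M$. Given $B_i$, let $a_i:=\min B_i$. Finitely many applications of Theorem~\ref{thm:quoted}(iii) give an infinite $B_{i+1}\subset B_i\setminus\{a_i\}$ such that, for every $s\subset\{a_0,\dots,a_i\}$, the set $[s,B_{i+1}]$ is contained in $P_i$ or disjoint from it.

Let $M':=\{a_0,a_1,\dots\}$. Every $C\in[M']^\infty$ lies in $[C\cap\{a_0,\dots,a_i\},B_{i+1}]$, so whether $C$ belongs to $P_i$ depends only on $C\cap\{a_0,\dots,a_i\}$. Hence every $P_i\cap[M']^\infty$ is open in $[M']^\infty$.
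\end{proof}

\section{Closed families and their cycles}\label{sec:closed}

From now on $k\ge2$. For $n\in\NN$ put
\[
H_n:=\{p\in\ZZ^k:|p|=n\},\qquad \Delta_n:=H_n\cap\NN^k.
\]
Each $\Delta_n$ is finite, and $L:=H_0$ is a free abelian group of rank $k-1$. Translation by $L$ preserves every $H_n$.

\begin{notation}\label{not:Z}
Let $m\in\NN$, let $S$ be a finite subset of $L$ containing $0$, and let $M\subset\NN$ be infinite. We write $Z(m,S,M)$ for the space of increasing functions
\[
z:\bigcup_{n\ge m}(\Delta_n+S)\to M,
\]
with the topology of pointwise convergence. The domain has order type $\omega$, so taking ranges identifies $Z(m,S,M)$ homeomorphically with $[M]^\infty$. In particular, Lemma~\ref{lem:cts} applies to functions on these spaces.

We abbreviate $Z(m,\{0\},M)$ to $X(m,M)$, so that $X_k=X(0,\NN)$. For $z\in Z(m,S,M)$ and $s\in S$, define $z^s\in X(m,M)$ by $z^s(p):=z(p+s)$.

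A \emph{stem of height $n\ge m$} is the restriction of some $z\in Z(m,S,M)$ to the points of level less than $n$. The only stem of height $m$ is empty. The \emph{cylinder} $[\zeta]$ of a stem $\zeta$ is the set of $z\in Z(m,S,M)$ which extend $\zeta$; the cylinders form a basis for the topology. The formula for $z^s$ also defines a stem $\zeta^s$ for $X(m,M)$. If $\zeta$ has height $n$ and $\alpha$ is a function on points of level at least $n$, we write $\zeta\alpha$ for their union.
\end{notation}

For the rest of this section we fix $m$, $S$ and $M$, with $S\ne\{0\}$.

\begin{dfn}\label{dfn:closed}
A set $F$ of stems for $Z(m,S,M)$ is a \emph{closed family} if
\begin{itemize}
\item[(i)] for each $n\ge m$, the set of members of $F$ of height $n$ is finite and nonempty;
\item[(ii)] the restriction of a member of $F$ to any smaller height belongs to $F$; and
\item[(iii)] if $\zeta,\eta\in F$ have the same height and $\eta\alpha\in F$, then $\zeta\alpha\in F$.
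\end{itemize}
We write $\partial F$ for the set of $z\in Z(m,S,M)$ all of whose stems belong to $F$. A subset $D$ of $F$ is \emph{exhaustive} if every member of $F$ has a common extension with some member of $D$.
\end{dfn}

Two stems have a common extension only when one extends the other. So (iii) is the form taken here by the closure condition of \cite[Lemma~3.2]{RSY}, and exhaustive sets are as in \cite[Definition~2.4]{RSY}.

\begin{lemma}\label{lem:exhaustive}
Let $F$ be a closed family.
\begin{itemize}
\item[(i)] The set $\partial F$ is compact, and every member of $F$ is a stem of some $z\in\partial F$.
\item[(ii)] Let $\Dd$ be a set of stems which contains every stem extending one of its members, and which contains a stem of every $z\in Z(m,S,M)$. Then $\Dd$ contains all members of $F$ of sufficiently large height.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\partial F$ is an inverse limit of finite sets, so it is compact. Let $\zeta\in F$ have height $n$. Choose a member of $F$ of height $n+1$, and write it as $\eta\alpha$ with $\eta$ of height $n$. Then $\eta\in F$, and hence $\zeta\alpha\in F$. Repeating this extends $\zeta$ to an element of $\partial F$.

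For (ii), compactness gives a finite $D\subset\Dd\cap F$ whose cylinders cover $\partial F$. By (i), $D$ is exhaustive. A member of $F$ which is at least as high as every member of $D$ therefore extends one of them, and so lies in $\Dd$.
\end{proof}

For $v\in S\setminus\{0\}$ we regard a stem $\zeta$ as an edge from $\zeta^0$ to $\zeta^v$.

\begin{dfn}\label{dfn:walk}
A \emph{$v$-walk of height $n$} consists of \emph{vertices} $\lambda_0,\dots,\lambda_\ell$, which are stems of height $n$ for $X(m,M)$, \emph{steps} $\zeta_1,\dots,\zeta_\ell$, which are stems of height $n$ for $Z(m,S,M)$, and signs $\varepsilon_1,\dots,\varepsilon_\ell$, such that
\[
(\zeta_t^0,\zeta_t^v)=
\begin{cases}
(\lambda_{t-1},\lambda_t)&\text{if }\varepsilon_t=1,\\
(\lambda_t,\lambda_{t-1})&\text{if }\varepsilon_t=-1.
\end{cases}
\]
Its \emph{net length} is $\sum_t\varepsilon_t$. It is a \emph{$v$-cycle at $\lambda$} if $\lambda_0=\lambda_\ell=\lambda$, and it is \emph{in $F$} if all its steps belong to $F$. Vertices and steps may repeat.
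\end{dfn}

\begin{theorem}\label{thm:cycles}
There are a closed family $F$ and, for each $n\ge m$, a stem $\lambda^{(n)}$ of height $n$ for $X(m,M)$ with the following property: for every $v\in S\setminus\{0\}$ there is a $v$-cycle in $F$ at $\lambda^{(n)}$ of net length $1$.
\end{theorem}

The proof adds one level at a time. It depends on the fact that the order on $H_n$ does not distinguish a translation by $jv$ from a translation by $(j+1)v$ when $j$ is large.

\begin{lemma}\label{lem:window}
Let $v\in L\setminus\{0\}$, let $j>n$, and let $w:\Delta_n\to\QQ$ be increasing. There are increasing functions $\alpha,\beta:H_n\to\QQ$ which extend $w$ and satisfy
\begin{equation}\label{eq:window}
\alpha(p+(j+1)v)=\beta(p+jv)\quad\text{for all }p\in\Delta_n.
\end{equation}
\end{lemma}

\begin{proof}
Let $p,q\in\Delta_n$. Every coordinate of $p-q$ has absolute value at most $n<j$. Hence $p-q+jv$ and $p-q+(j+1)v$ are nonzero, and their corresponding coordinates have the same sign. It follows that $\Delta_n$ is disjoint from $\Delta_n+jv$ and from $\Delta_n+(j+1)v$. It also follows that the bijection
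\[
\rho:\Delta_n\cup(\Delta_n+jv)\to\Delta_n\cup(\Delta_n+(j+1)v)
\]
which fixes $\Delta_n$ and translates the other part by $v$ preserves $\prec$.

An increasing function from a finite subset of a countable total order to $\QQ$ extends, one point at a time, to an increasing function on the whole order. Let $\alpha$ be such an extension of $w$, and let $\beta$ be such an extension of $\alpha\circ\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
We construct finite subsets $I_m,I_{m+1},\dots$ of $M$, each lying entirely above the previous one. At the same time we construct the $\lambda^{(n)}$, and $v$-cycles $W_{v,n}$ at $\lambda^{(n)}$ of net length $1$ whose steps map $\Delta_i+S$ into $I_i$ for $m\le i<n$. To start, $\lambda^{(m)}$ is empty and $W_{v,m}$ consists of the empty step with sign $1$.

Suppose that $I_m,\dots,I_{n-1}$, $\lambda^{(n)}$ and the $W_{v,n}$ have been chosen. For the moment we allow rational values on level $n$, and do not compare them with the values on lower levels. Put $j:=n+1$ and fix one increasing $w:\Delta_n\to\QQ$ for all $v$.

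Let $v\in S\setminus\{0\}$, and take $\alpha$ and $\beta$ from Lemma~\ref{lem:window}. Consider the walk which runs $j+1$ times around $W_{v,n}$, and let $h_t$ be the sum of its first $t$ signs. Extend its $t$th vertex to level $n$ by
\[
p\mapsto\alpha(p+h_tv)\qquad(p\in\Delta_n),
\]
and extend its $t$th step by
\[
p\mapsto\alpha\big(p+\min\{h_{t-1},h_t\}\,v\big)\qquad(p\in\Delta_n+S).
\]
These functions are increasing because $\prec$ is translation invariant. If the $t$th sign is $1$, the minimum is $h_{t-1}=h_t-1$. If it is $-1$, the minimum is $h_t=h_{t-1}-1$. In both cases the extended step joins the extended vertices as Definition~\ref{dfn:walk} requires. We obtain a walk of net length $j+1$ from $\lambda^{(n)}w$ to $\lambda^{(n)}w'$, where $w'(p):=\alpha(p+(j+1)v)$.

Now do the same with $\beta$ and the walk which runs $j$ times around $W_{v,n}$. By \eqref{eq:window}, the result is a walk of net length $j$ from $\lambda^{(n)}w$ to the same vertex $\lambda^{(n)}w'$. The first walk followed by the reverse of the second is a $v$-cycle at $\lambda^{(n)}w$ of net length $1$.

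As $v$ ranges over $S\setminus\{0\}$, only finitely many rational numbers occur on level $n$ of these cycles. Replace them, preserving order, by the elements of a finite set $I_n\subset M$ lying above the earlier $I_i$. This turns $\lambda^{(n)}w$ into a stem $\lambda^{(n+1)}$ and the cycles into the required $W_{v,n+1}$.

Finally, let $F$ consist of all stems which map $\Delta_i+S$ into $I_i$ for each level $i$ in their domain. It contains the steps of every $W_{v,n}$, so it has members of every height, and it has finitely many of each height. It is closed under restriction. It satisfies Definition~\ref{dfn:closed}(iii) because each $I_i$ lies above the previous ones.
\end{proof}

\section{The non-reducibility theorems}\label{sec:theorems}

Both theorems come from the following criterion.

\begin{prop}\label{prop:criterion}
Let $Q\subset R_k$ be a Borel equivalence relation on $X_k$. Let $\lambda$ be a stem for $X_k$ of height $m$, let $M\subset\NN$ be an infinite set lying above the values of $\lambda$, and let $S\subset L$ be a finite set containing $0$ and some $v\neq0$. Suppose that
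\begin{equation}\label{eq:criterion}
(\lambda z^0,\lambda z^v)\in Q\quad\text{for all }z\in Z(m,S,M).
\end{equation}
Then $Q$ is not hypersmooth.
\end{prop}

\begin{proof}
Suppose that $Q$ is the union of smooth equivalence relations $Q_0\subset Q_1\subset\cdots$. Choose a Borel reduction $\pi_r$ of $Q_r$ to equality, take a right inverse $\tau_r$ from Theorem~\ref{thm:quoted}(ii), and put $\theta_r:=\tau_r\circ\pi_r$. Then $\theta_r$ is $\Cc$-measurable, is constant on $Q_r$-classes, and satisfies $\theta_r(x)\mathrel{Q_r}x$.

Choose a coordinate $i$ with $v_i\ne0$, and for $u\in\ZZ^k$ let $\chi(u)\in\{0,1\}$ be the parity of $\lfloor u_i/v_i\rfloor$. Then $\chi(u+v)\ne\chi(u)$ for all $u$. Define $\Cc$-measurable functions $b_r:X_k\to\{0,1\}$ by
\[
b_r(x):=\chi\big(d(\theta_r(x),x)\big).
\]
If $x\mathrel{Q_r}y$ and $d(x,y)=v$, then $d(\theta_r(y),y)=d(\theta_r(x),x)+v$, and so $b_r(x)\ne b_r(y)$.

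By \eqref{eq:criterion},
\[
N(z):=\min\{r:(\lambda z^0,\lambda z^v)\in Q_r\}
\]
defines a Borel function on $Z(m,S,M)$. Lemma~\ref{lem:basic}(iii) gives $d(\lambda z^0,\lambda z^v)=v$. Therefore
\begin{equation}\label{eq:proper}
b_r(\lambda z^0)\ne b_r(\lambda z^v)\quad\text{whenever }r\ge N(z).
\end{equation}
By Lemma~\ref{lem:cts} we may shrink $M$ so that $N$ is continuous on $Z(m,S,M)$ and, for every $r$, the function $y\mapsto b_r(\lambda y)$ is continuous on $X(m,M)$.

Take the closed family $F$ of Theorem~\ref{thm:cycles} for $m$, $S$ and this smaller $M$. Since $\partial F$ is compact, there is an $r$ with $N\le r$ on $\partial F$. Put $b(y):=b_r(\lambda y)$. Let $\Dd$ be the set of stems $\zeta$ such that $b$ is constant on each of the cylinders $[\zeta^0]$ and $[\zeta^v]$ in $X(m,M)$. Since $b$ is continuous, Lemma~\ref{lem:exhaustive}(ii) applies. So for some $n$, every member of $F$ of height $n$ lies in $\Dd$.

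Take a $v$-cycle in $F$ of height $n$ and net length $1$. Colour each vertex with the value of $b$ on its cylinder. By Lemma~\ref{lem:exhaustive}(i), each step is a stem of some $z\in\partial F$, so \eqref{eq:proper} shows that its two ends have different colours. Hence the cycle has an even number of steps. But the number of steps has the same parity as the net length, which is $1$. This is a contradiction.
\end{proof}

\subsection{Two commuting maps}

\begin{theorem}\label{thm:two}
For $k\ge2$, the relation $R_k$ is not hypersmooth. In particular, there are two commuting continuous maps of a Polish space, both with compact fibres, which generate an equivalence relation that is not hypersmooth.
\end{theorem}

\begin{proof}
Take $m=0$, the empty stem $\lambda$, $M=\NN$, $v=e_1-e_2$ and $S=\{0,v\}$. By Lemma~\ref{lem:basic}(iii), condition \eqref{eq:criterion}holds for $Q=R_k$. So the first statement follows from Proposition~\ref{prop:criterion}. The second is the case $k=2$, together with Lemma~\ref{lem:basic}(i).
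\end{proof}

\subsection{The hierarchy}

To separate $k$ maps from $k-1$ maps, we show that the kernel of a cocycle of small rank still satisfies the criterion.

\begin{theorem}\label{thm:rank}
Let $k\ge2$, let $A$ be a countable abelian group, and let $c:R_k\to A$ be a Borel cocycle whose kernel is hypersmooth. Then $\rank A\ge k-1$.
\end{theorem}

\begin{proof}
Suppose that $\rank A<k-1$. We verify the hypothesis of Proposition~\ref{prop:criterion} for the kernel of $c$.

Let $v_1,\dots,v_{k-1}$ be a basis of $L$, and put $S:=\{0,v_1,\dots,v_{k-1}\}$. By Lemma~\ref{lem:basic}(iii), the formula
\[
\varphi_i(z):=c(z^0,z^{v_i})
\]
defines Borel functions $Z(0,S,\NN)\to A$. By Lemma~\ref{lem:cts}, they are all continuous on $Z(0,S,M)$ for some infinite $M$. Apply Theorem~\ref{thm:cycles} to this space to obtain a closed family $F$. By Lemma~\ref{lem:exhaustive}(ii), there is a height $m$ such that every $\varphi_i$ is constant on $[\zeta]$ for every $\zeta\in F$ of height $m$. Denote this constant by $\varphi_i(\zeta)$.

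Put $\lambda:=\lambda^{(m)}$, and for each $i$ let $W_i$ be a $v_i$-cycle in $F$ at $\lambda$ of net length $1$. Let $a_i\in A$ be the sum of the elements $\varepsilon\varphi_i(\zeta)$ as $(\zeta,\varepsilon)$ runs through the signed steps of $W_i$. Since $\rank A<k-1$, there are integers $n_i$, not all zero, with $\sum_in_ia_i=0$. Then $v:=\sum_in_iv_i$ is a nonzero element of $L$.

Run $n_1$ times around $W_1$, then $n_2$ times around $W_2$, and so on, going backwards when $n_i$ is negative. Let $\lambda=\lambda_0,\dots,\lambda_\ell=\lambda$ be the vertices visited. Let $\zeta_t$ and $\varepsilon_t$ be the $t$th step and the sign with which it is traversed, and let $i(t)$ be the index of the cycle it comes from. Put $s_0:=0$ and $s_t:=s_{t-1}+\varepsilon_tv_{i(t)}$. Then
\begin{equation}\label{eq:totals}
s_\ell=v\qquad\text{and}\qquad\sum_{t=1}^\ell\varepsilon_t\varphi_{i(t)}(\zeta_t)=\sum_in_ia_i=0.
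\end{equation}
Let $S':=\{s_0,\dots,s_\ell\}+S$, which contains $0$ and $v$. Let $M'$ consist of the elements of $M$ which exceed all values of all the $\zeta_t$.

Fix $z\in Z(m,S',M')$, and put $x_t:=\lambda_tz^{s_t}\in X_k$. For $1\le t\le\ell$, let $u_t:=s_{t-1}$ if $\varepsilon_t=1$, and $u_t:=s_t$ if $\varepsilon_t=-1$. Extend $\zeta_t$ to a function $y_t$ by setting
\[
y_t(p):=z(p+u_t)\quad\text{for }p\in\Delta_n+S\text{ and }n\ge m.
\]
The definitions of $S'$ and $M'$ ensure that $y_t\in Z(0,S,M)$, and clearly $y_t\in[\zeta_t]$. By Definition~\ref{dfn:walk},
\[
\big(y_t^0,\,y_t^{v_{i(t)}}\big)=
\begin{cases}
(x_{t-1},x_t)&\text{if }\varepsilon_t=1,\\
(x_t,x_{t-1})&\text{if }\varepsilon_t=-1.
\end{cases}
\]
Thus $c(x_{t-1},x_t)=\varepsilon_t\varphi_{i(t)}(\zeta_t)$. Summing over $t$ and using \eqref{eq:totals}, we obtain
\[
c(\lambda z^0,\lambda z^v)=c(x_0,x_\ell)=0.
\]
This holds for every $z\in Z(m,S',M')$. By Proposition~\ref{prop:criterion} the kernel of $c$ is not hypersmooth, which is a contradiction.
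\end{proof}

The bound is attained. The kernel of $d$ modulo $\ZZ\one$ is the tail equivalence relation of the single map $\sigma^{\one}$, which is hypersmooth by Theorem~\ref{thm:quoted}(i). The next proof makes the same observation for arbitrary commuting maps, where we must also allow for periodicity.

\begin{cor}\label{cor:hierarchy}
Let $1\le l<k$, and let $g=(g_1,\dots,g_l)$ be commuting Borel maps of a standard Borel space $Y$. Then $R_k\not\le_BE_g$. Consequently $T_l<_BT_{l+1}$ for all $l\ge1$.
\end{cor}

\begin{proof}
For $y\in Y$ put
\[
\Gamma_y:=\{m-n:m,n\in\NN^l,\ g^m(y)=g^n(y)\}.
\]
By \eqref{eq:trans}, this is a subgroup of $\ZZ^l$. We have $\Gamma_{g^p(y)}=\Gamma_y$ for all $p\in\NN^l$, so $\Gamma_y$ depends only on the $E_g$-class of $y$. The map $y\mapsto\Gamma_y$ is Borel and takes countably many values.

Suppose that $\psi$ is a Borel reduction of $R_k$ to $E_g$. We first arrange that $\Gamma_{\psi(x)}$ is constant. By Lemma~\ref{lem:cts}, it is a continuous function of $x$ on some $X(0,M)$. So it has a constant value $\Gamma$ on some cylinder $[\lambda]$ in that space. Let $M'$ consist of the elements of $M$ above the values of $\lambda$. For $x\in X(0,M')$, replacing the initial levels of $x$ by $\lambda$ gives a point of $[\lambda]$, which is $R_k$-equivalent to $x$ by Lemma~\ref{lem:basic}(iii). Hence $\Gamma_{\psi(x)}=\Gamma$ on $X(0,M')$. The increasing bijection $\NN\to M'$ induces a homeomorphism $X_k\to X(0,M')$ which commutes with the shifts. After composing $\psi$ with it, we may assume that $\Gamma_{\psi(x)}=\Gamma$ for all $x\in X_k$.

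Let $A:=\ZZ^l/(\Gamma+\ZZ\one)$, so that $\rank A\le l-1$. Let $x\mathrel{R_k}x'$, and write $y=\psi(x)$ and $y'=\psi(x')$. Choose $m,n$ with $g^m(y)=g^n(y')$, and let $c(x,x')$ be the class of $m-n$ in $A$. If $m',n'$ is another choice, then $g^{m+n'}(y)=g^{n+n'}(y')=g^{m'+n}(y)$, so the two differences agree modulo $\Gamma$. Thus $c$ is well defined. It is a Borel cocycle by \eqref{eq:trans}.

We claim that the kernel of $c$ is the pullback by $\psi$ of the tail equivalence relation $E_h$ of $h:=g_1\cdots g_l$. If $y\mathrel{E_h}y'$, then $x\mathrel{R_k}x'$ because $\psi$ is a reduction, and $c(x,x')=0$ by definition. Conversely, suppose that $c(x,x')=0$. Then $g^m(y)=g^n(y')$ with $m-n=(m'-n')+j\one$, where $j\in\ZZ$ and $g^{m'}(y)=g^{n'}(y)$. Put $p:=m+n'$ and $q:=n+m'$. Then $p-q=j\one$, and
\[
g^p(y)=g^{m+m'}(y)=g^q(y').
\]
Applying $g^{b\one-q}$ for a large integer $b$ gives $h^{b+j}(y)=h^b(y')$. This proves the claim.

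By Theorem~\ref{thm:quoted}(i), the kernel of $c$ is hypersmooth. Theorem~\ref{thm:rank} now gives $k-1\le\rank A\le l-1$, contradicting $l<k$.

For the last statement, Example~\ref{ex:kgraph} gives $T_l\le_BT_{l+1}$ and $R_{l+1}\le_BT_{l+1}$. Since $T_l$ is generated by $l$ commuting maps, we have just shown that $R_{l+1}\not\le_BT_l$. Hence $T_{l+1}\not\le_BT_l$.
\end{proof}

\begin{cor}
There is a countable family of commuting continuous maps of a Polish space whose equivalence relation is not Borel reducible to any relation generated by finitely many commuting Borel maps.
\end{cor}

\begin{proof}
On the disjoint union of the spaces $X_k$, let $f_i$ act on $X_k$ as $\sigma_i$ if $i\le k$ and as the identity otherwise. Every $R_k$ reduces to the relation these maps generate, so Corollary~\ref{cor:hierarchy} applies.
\end{proof}

\appendix
\section{The cycles in low rank}

The first example shows why the cycles of Theorem~\ref{thm:cycles} have to double back.

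\begin{example}
Take $k=2$, $m=0$, $v=(1,-1)$ and $S=\{0,v\}$. On level $n$, a vertex is an increasing $(n+1)$-tuple and a step $\zeta$ is an increasing $(n+2)$-tuple. The vertex $\zeta^0$ omits the last entry on each level, and $\zeta^v$ omits the first. At height $1$, the vertices are single numbers, and
\[
1\longrightarrow2\longrightarrow3\longleftarrow1
\]
is a cycle of net length $1$.

Every forward step increases the value on level $0$. So in a closed family the number of consecutive forward steps is bounded, independently of the height. On the other hand, our cycle on level $n$ advances a net distance of $n+2$ before it returns. Each unit of that distance is therefore covered by a whole cycle from the previous height, which gains one unit and restores the values on the lower levels.
\end{example}

The second example shows why the displacement $v$ must have level $0$, and hence why at least two maps are needed.

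\begin{example}
Let $\sigma$ be the shift on increasing sequences $x:\NN\to\NN$, and let $b_r(x)$ be the parity of the number of terms of $x$ which are less than $r$. Each $b_r$ is continuous, and $b_r(\sigma x)\ne b_r(x)$ whenever $r>x(0)$. So for any compact set $K$, a single $b_r$ separates $x$ from $\sigma x$ for all $x\in K$, and there is no analogue of Theorem~\ref{thm:cycles}.

This colouring works because the shift moves the point at which the values cross a threshold. For $x\in X_2$ and a threshold lying between two levels of $x$, the points $\sigma_1x$ and $\sigma_2x$ cross the threshold at the same level, so counting in this way does not tell them apart.
\end{example}

\end{document}
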